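\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cr}{\operatorname{Cr}}

\begin{document}

\title{Wild automorphisms of ordinary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound wild automorphisms of smooth varieties of any dimension $d$, in any
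characteristic $p$, under ordinarity hypotheses.
A finite $p$-group that fixes a point and preserves a Frobenius splitting has
order at most $p^{d(3d-1)/(2p-2)}$. This gives a bound of Minkowski type for
ordinary varieties with trivial canonical bundle.
We also extend Nakajima's theorem on ordinary curves to isolated fixed points
in every dimension. It follows that the least dimension of a smooth projective
rational variety on which $\bbZ/p^n\bbZ$ acts freely outside a finite set is
exactly $p^{n-1}$.
We close with analogues for the group scheme $\alpha_p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety of dimension $d \ge 1$ over an algebraically closed
field $\bbk$ of characteristic $p>0$.
This paper asks how large a finite $p$-group of automorphisms of $X$ can be.
Some hypothesis is needed, since every finite $p$-group acts faithfully and with
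a fixed point on some smooth projective curve (see \cite{Katz}).
We show that ordinarity yields bounds in terms of $d$ alone, valid for all $p$.

For rational surfaces the picture is detailed.
I.~Dolgachev~\cite{Dolgachev} proved that the plane Cremona group has no element
of order $p^3$.
Dolgachev and A.~Duncan~\cite{DD} determined the automorphism groups of del Pezzo
surfaces of degrees $3$ and $4$, and Dolgachev and G.~Martin~\cite{DM1,DM2}
treated the lower degrees.
Y.~Chen and C.~Shramov~\cite{CS} proved a Jordan property for the plane Cremona
group.
These results rest on the birational classification of surfaces.
For curves there is a statement of a different kind.
S.~Nakajima~\cite{Nakajima} showed that a finite group acting on an ordinary curve
is weakly ramified, meaning that its second ramification groups are trivial.

We follow the second line and use no classification.
Given a $p$-group $G$ fixing a point, we attach to the point a weighted order of
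vanishing, which the trace map $\Tr_G=\sum_{g \in G} g$ raises by a large amount
when $G$ is large.
We then use the Frobenius map to produce traces whose order is small.

A \emph{Frobenius splitting} of $X$ is an additive map
$\varphi : \calO_X \to \calO_X$ such that $\varphi(a^pb)=a\varphi(b)$ and
$\varphi(1)=1$. If there is one, then $X$ is \emph{$F$-split} \cite{MR}.
The \emph{Loewy length} $\ell(G)$ of a finite $p$-group $G$ is the least $\ell$
such that $J^\ell=0$, where $J$ is the augmentation ideal of $\bbk[G]$.
Put
\[
W_d = \frac{d(3d-1)}{2}.
\]
Our first main result is the following.

\begin{thm} \label{thm:split}
Let $G$ be a finite $p$-group acting faithfully on a smooth variety $X$ of
dimension $d$. Suppose that $G$ fixes a point and commutes with a Frobenius
splitting of $X$. Then
\[
\ell(G) \le W_d+1 .
\]
In particular, $|G| \le p^{W_d/(p-1)} \le 2^{W_d}$, and every element of $G$ has
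order at most $W_d+1$.
\end{thm}

Nothing is assumed about the fixed locus beyond its being nonempty.
The bound on $\ell(G)$ is optimal up to a factor of $3$ for infinitely many $d$
(Example~\ref{ex:wreath}).
Table~\ref{tbl:bounds} lists the bounds on $|G|$ in low dimensions.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|cccc|c|}
\hline
$d$ & $W_d$ & $p=2$ & $p=3$ & $p=5$ & $p=7$ & $G$ is trivial for\\
\hline
1 & 1 & $2$ & $1$ & $1$ & $1$ & $p>2$\\
2 & 5 & $2^5$ & $3^2$ & $5$ & $1$ & $p>5$\\
3 & 12 & $2^{12}$ & $3^6$ & $5^3$ & $7^2$ & $p>13$\\
4 & 22 & $2^{22}$ & $3^{11}$ & $5^5$ & $7^3$ & $p>23$\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds for $|G|$ from Theorem~\ref{thm:split}.}
\label{tbl:bounds}
\end{table}

A smooth projective variety with trivial canonical bundle $\omega_X$ is
$F$-split exactly when Frobenius is nonzero on $H^d(X,\calO_X)$. We then call it
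\emph{ordinary}. Its splitting is unique, so every automorphism commutes with it.

\begin{cor} \label{cor:CY}
Let $X$ be an ordinary smooth projective variety of dimension $d$ with trivial
canonical bundle.
\begin{enumerate}
\item Suppose $\chi(X,\calO_X) \ne 0$, and let $p^a$ be the largest power of $p$
dividing it. Then every finite $p$-subgroup of $\Aut(X)$ has order at most
$p^{a+W_d/(p-1)}$.
\item Every finite subgroup of $\Aut(X)$ that fixes a point has an abelian
subgroup whose index is bounded by a function of $d$, independent of $p$ and $X$.
\end{enumerate}
\end{cor}

For a general $F$-split projective variety, the bound in (1) holds for the
$p$-groups that act trivially on $H^0(X,\omega_X^{1-p})$
(Proposition~\ref{prop:kernel}).

The inequality behind Theorem~\ref{thm:split} is an instance of the principle of
N.~Hara and K.-i.~Watanabe~\cite{HW} that $F$-pure singularities are log
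canonical, here applied to $X/G$.
For linear actions of $\bbZ/p\bbZ$, T.~Yasuda~\cite{Yasuda} determined when the
quotient is log canonical, and his criterion is also quadratic in the dimension.
Our argument applies to all $p$-groups and to actions that are not linear.

\subsection{Isolated fixed points}

A projective variety $X$ is \emph{weakly ordinary} if Frobenius is bijective on
$H^i(X,\calO_X)$ for all $i$.
This holds for $F$-split varieties. It also holds whenever $H^i(X,\calO_X)=0$ for
$i>0$, and hence for all smooth projective rational varieties by \cite{CR}.
We say that $x$ is an \emph{isolated fixed point} of a finite group $G$ if $G$
fixes $x$ and acts freely on a punctured neighborhood of $x$.

\begin{thm} \label{thm:isolated}
Let $X$ be a smooth projective weakly ordinary variety of dimension $d$.
Let $x$ be an isolated fixed point of a finite $p$-group $G \subseteq \Aut(X)$,
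and let $\frakm$ be the maximal ideal of $\calO_{X,x}$. Then:
\begin{enumerate}
\item $\frakm$ is a free $\bbF_p[G]$-module;
\item $G$ acts faithfully on $\calO_{X,x}/\frakm^3$;
\item every element of $G$ has order at most $pd$;
\item if $d \ge 2$, then $X/G$ is $F$-injective at the image of $x$.
\end{enumerate}
\end{thm}

For $d=1$, part (2) is Nakajima's theorem, and its equivalence with (1) can be
found in the work of B.~K\"ock~\cite{Kock}.
The proof compares the equivariant cohomology of $\calO_X$ with that of the local
ring, in the manner of Smith theory.
Dolgachev and J.~Keum~\cite{DK} used such a comparison for K3 surfaces.
For the local theory of isolated wild fixed points, see also \cite{LS}.

\begin{cor} \label{cor:rational}
Let $n \ge 1$, and let $X$ be a smooth projective variety of positive dimension
with $H^i(X,\calO_X)=0$ for $i>0$.
If $\bbZ/p^n\bbZ$ acts on $X$ freely outside a finite set, then
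$\dim X \ge p^{n-1}$.
For every $p$ and $n$, equality holds for a rational variety.
\end{cor}

Proposition~\ref{prop:general} gives a version of the bound in
Theorem~\ref{thm:isolated}(3) for all smooth projective varieties.

\subsection{Infinitesimal group schemes}

Dolgachev and Duncan~\cite{DD} ask which infinitesimal group schemes act on
rational surfaces. The two arguments above have analogues for $\alpha_p$, and
these restrict its actions in every dimension.

\begin{thm} \label{thm:alpha}
Suppose $\alpha_p$ acts nontrivially on a smooth projective variety $X$ of
dimension $d$.
\begin{enumerate}
\item If $X$ is weakly ordinary and there are finitely many fixed points, then
there is at most one, and $0 \le c_d(X) \le p^d$.
\item If $X$ is $F$-split, then $h^0(X,\omega_X^{1-p}) \ge 2$.
\end{enumerate}
\end{thm}

\subsection{The Cremona group}

Translation by $1$ on Witt vectors of length $d$ is an element of order $p^d$ in
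the Cremona group $\Cr_d(\bbk)$.
The natural extension of \cite{Dolgachev} would say that $\Cr_d(\bbk)$ has no
element of order $p^{d+1}$.
We do not prove this.
Our bounds on the order of an element are polynomial in $d$, but they concern
regular actions and need either an invariant splitting or an isolated fixed
point. Example~\ref{ex:hirzebruch} shows that they fail when both hypotheses are
dropped.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the standard facts that we use, and
Section~\ref{sec:weights} constructs the weighted order of vanishing.
Theorem~\ref{thm:split} and its consequences are proved in
Section~\ref{sec:splittings}.
Section~\ref{sec:weak} develops the local theory of weak ramification, which is
applied in Section~\ref{sec:global} to prove Theorem~\ref{thm:isolated}.
Section~\ref{sec:alpha} treats $\alpha_p$, and Section~\ref{sec:examples} contains
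the examples.

\section{Preliminaries}
\label{sec:prelim}

Varieties are irreducible and reduced, and points are closed.
We write $F$ for the map $f \mapsto f^p$ and for the maps it induces on
cohomology.

\subsection{Frobenius}

A finite-dimensional $\bbk$-vector space with a $p$-linear endomorphism $F$ is
canonically the direct sum of a \emph{semisimple part}, where $F$ is bijective,
and a \emph{nilpotent part}. Both parts are exact functors.
For projective $X$, let $\nu(X)$ be the dimension of the nilpotent part of
$\bigoplus_i H^i(X,\calO_X)$.
Thus $X$ is weakly ordinary if and only if $\nu(X)=0$.
A Frobenius splitting is a left inverse to $F$, so $F$-split projective varieties
are weakly ordinary.

For smooth $X$, the additive maps $\psi : \calO_X \to \calO_X$ satisfying
$\psi(a^pb)=a\psi(b)$ are canonically identified with $H^0(X,\omega_X^{1-p})$
(see \S1.3 of \cite{BK}).
In particular, an automorphism commutes with $\psi$ if and only if it fixes the
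corresponding section.
If $h^0(X,\omega_X^{1-p})=1$ and $\varphi$ is a splitting, then every such $\psi$
is a scalar multiple of $\varphi$, and so $\varphi$ is the only splitting.

A Noetherian local ring is \emph{$F$-injective} if $F$ is injective on all its
local cohomology modules with support in the maximal ideal.

\subsection{Group algebras}

Let $G$ be a finite $p$-group and put $\ell=\ell(G)$.
The nonzero ideal $J^{\ell-1}$ is annihilated by $J$, so its elements are
$G$-invariant. Hence it is spanned by the trace, and
\begin{equation} \label{eq:socle}
\Tr_G \in J^{\ell-1}.
\end{equation}
By a theorem of Jennings~\cite{Jennings}, $\ell = 1+(p-1)\sum_{i\ge 1} i r_i$,
where $p^{r_i}$ is the order of the $i$th factor of the Jennings series of $G$.
Therefore
\begin{equation} \label{eq:jennings}
\ell(G) \ge 1+(p-1)\log_p|G| .
\end{equation}
If $g \in G$ has order $p^n>1$, then $(g-1)^{p^n-1}=\Tr_{\langle g \rangle}\ne 0$,
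so $\ell(G) \ge p^n$.
The subgroup $H$ of order $p$ in $\langle g \rangle$ satisfies
\begin{equation} \label{eq:traceH}
\Tr_H = \bigl(g^{p^{n-1}}-1\bigr)^{p-1} = (g-1)^{(p-1)p^{n-1}} .
\end{equation}

We will use the following criterion (Chapter~IX, Theorem~5 of \cite{Serre}).

\begin{thm} \label{thm:free}
Let $G$ be a finite $p$-group and $M$ an $\bbF_p[G]$-module.
If $H^i(G,M)=0$ for one $i>0$, then $M$ is free.
\end{thm}

A free module satisfies $H^i(H,M)=0$ and $M^H=\Tr_H(M)$ for all subgroups $H$ and
all $i>0$.

\subsection{Small orbits}

The next lemma is a standard argument of Deuring--Shafarevich type
(compare \cite{Crew}).

\begin{lem} \label{lem:orbit}
Let a finite $p$-group $G$ act on a weakly ordinary projective variety $X$.
Then the size of some orbit divides $\chi(X,\calO_X)$.
\end{lem}

\begin{proof}
Let $\chi_c$ be the Euler characteristic of compactly supported \'etale cohomology
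with coefficients in $\bbF_p$.
By the Artin--Schreier sequence, the dimension of $H^i(X,\bbF_p)$ equals that of
the semisimple part of $H^i(X,\calO_X)$. Thus $\chi_c(X)=\chi(X,\calO_X)$.

Suppose a $p$-group $\Gamma$ acts freely on a quasi-projective scheme $U$.
The direct image of $\bbF_p$ on $U/\Gamma$ is an iterated extension of $|\Gamma|$
copies of the constant sheaf, so $\chi_c(U)=|\Gamma|\,\chi_c(U/\Gamma)$.
Apply this to $\Gamma=N_G(H)/H$ acting on the locus of points with stabilizer $H$.
It follows that the locus of points whose stabilizer is conjugate to $H$ has
$\chi_c$ divisible by $[G:H]$.
All orbit sizes are powers of $p$, so the smallest divides $\chi_c(X)$.
\end{proof}

\section{Weights at a fixed point}
\label{sec:weights}

Let a finite $p$-group $G$ act faithfully on a smooth variety $X$ of dimension $d$
and fix a point $x$.
Write $A=\calO_{X,x}$, with maximal ideal $\frakm$ and fraction field $K$.
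The action on $\frakm/\frakm^2$ is unipotent, so there is a regular system of
parameters $t_1,\ldots,t_d$ with
\begin{equation} \label{eq:flag}
(g-1)t_i \in \bbk t_{i+1}+\cdots+\bbk t_d+\frakm^2
\qquad \text{for all } g \in G .
\end{equation}
Give $t_i$ the weight $w_i=d+i-1$. Note that $w_1+\cdots+w_d=W_d$.
For $f \in A \subseteq \bbk[[t_1,\ldots,t_d]]$, let $v(f)$ be the least weight of
a monomial that occurs in $f$.
This extends to a valuation $v$ of $K$ with integer values, and $v \ge d$ on
$\frakm$.

\begin{lem} \label{lem:weights}
For all $f \in K$, $r \ge 1$ and $\theta \in J^r$, we have
$v(\theta f) \ge v(f)+r$. In particular, $v$ is $G$-invariant.
\end{lem}

\begin{proof}
The elements $g-1$ span $J$, so it suffices to show that
\begin{equation} \label{eq:raise}
v\bigl((g-1)f\bigr) \ge v(f)+1 .
\end{equation}
On $\frakm^2$ we have $v \ge 2d \ge w_i+1$, so \eqref{eq:raise} holds for $f=t_i$
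by \eqref{eq:flag}.
If it holds for nonzero $a$ and $b$, then $v(gb)=v(b)$, and the identities
\begin{align*}
(g-1)(ab) &= (g-1)a\cdot gb+a\cdot (g-1)b,\\
(g-1)(a/b) &= \frac{(g-1)a \cdot b-a\cdot (g-1)b}{b\cdot gb}
\end{align*}
show that it holds for $ab$ and $a/b$.
Thus it holds for monomials, then for power series by continuity, and then on $K$.
\end{proof}

\section{Invariant Frobenius splittings}
\label{sec:splittings}

We keep the notation of Section~\ref{sec:weights}.
A Frobenius splitting $\varphi$ of $X$ acts on $A$ and on $K$.
It divides weights by $p$, up to a bounded error.

\begin{lem} \label{lem:divide}
For every $f \in K$ we have $p\,v(\varphi(f)) \ge v(f)-(p-1)W_d$.
\end{lem}

\begin{proof}
Multiplying $f$ by $b^p$ adds $p\,v(b)$ to both sides, so we may assume $f \in A$.
The monomials $t^\alpha$ with $0 \le \alpha_i \le p-1$ form a basis of $A$ over
$A^p$. Write $f=\sum_\alpha f_\alpha^p t^\alpha$.
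Distinct summands have no monomial in common, so
\[
v(f) \le p\,v(f_\alpha)+v(t^\alpha) \le p\,v(f_\alpha)+(p-1)W_d
\]
for every $\alpha$.
Finally, $\varphi(f)=\sum_\alpha f_\alpha\varphi(t^\alpha)$ with
$\varphi(t^\alpha) \in A$, and so $v(\varphi(f)) \ge \min_\alpha v(f_\alpha)$.
\end{proof}

\begin{lem} \label{lem:trace}
If a subgroup $H \subseteq G$ commutes with $\varphi$, then there is an $f \in K$
such that $\Tr_H(f)=1$ and $v(f) \ge -W_d$.
\end{lem}

\begin{proof}
The extension $K/K^H$ is Galois, so elements of trace $1$ exist.
They all have $v \le 0$ because $v$ is $H$-invariant.
Choose one, $f$, with $v(f)$ maximal. Since
\[
\Tr_H(\varphi(f))=\varphi(\Tr_H(f))=\varphi(1)=1,
\]
we have $v(f) \ge v(\varphi(f))$.
Lemma~\ref{lem:divide} now gives $p\,v(f) \ge v(f)-(p-1)W_d$, that is,
$v(f) \ge -W_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Take $f$ as in Lemma~\ref{lem:trace} with $H=G$.
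By \eqref{eq:socle} and Lemma~\ref{lem:weights},
\[
0 = v(\Tr_G(f)) \ge v(f)+\ell(G)-1 \ge -W_d+\ell(G)-1 .
\]
The other assertions follow from \eqref{eq:jennings}, from $p \le 2^{p-1}$, and
from the fact that no element of $G$ has order greater than $\ell(G)$.
\end{proof}

\begin{prop} \label{prop:kernel}
Let $X$ be a smooth projective $F$-split variety of dimension $d$ with
$\chi(X,\calO_X) \ne 0$, and let $p^a$ be the largest power of $p$ dividing
$\chi(X,\calO_X)$.
A finite $p$-subgroup of $\Aut(X)$ that acts trivially on $H^0(X,\omega_X^{1-p})$
has order at most $p^{a+W_d/(p-1)}$.
\end{prop}

\begin{proof}
The group commutes with every splitting.
By Lemma~\ref{lem:orbit}, a subgroup of index at most $p^a$ fixes a point, and
Theorem~\ref{thm:split} applies to this subgroup.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CY}]
A $p$-group acts trivially on the line $H^0(X,\omega_X^{1-p})$, so (1) is a
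special case of Proposition~\ref{prop:kernel}.

For (2), let $\Gamma$ be a finite group fixing a point.
Its Sylow $p$-subgroups have order at most $2^{W_d}$ by Theorem~\ref{thm:split}.
Let $\overline{\Gamma} \subset \GL_d(\bbk)$ be its image in the tangent
representation. The kernel of $\Gamma \to \overline{\Gamma}$ is a $p$-group.
By Theorem~0.4 of \cite{LP}, there is a constant $C(d)$, independent of $p$, such
that a finite subgroup of $\GL_d(\bbk)$ with Sylow $p$-subgroup $P$ has an abelian
subgroup of order prime to $p$ and index at most $C(d)|P|^3$.
By the Schur--Zassenhaus theorem, such a subgroup of $\overline{\Gamma}$ lifts
isomorphically to $\Gamma$. The lift has index at most $C(d)\,2^{4W_d}$.
\end{proof}

On any $F$-split variety, a wild automorphism of large order produces a very
singular divisor.

\begin{prop}
Let $X$ be a smooth projective $F$-split variety of dimension $d$, and let $g$ be
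an automorphism of order $p^n>1$ that fixes a point $x$.
If $(p-1)p^{n-1}>W_d$, then some divisor in $|(1-p)K_X|$ has multiplicity at least
$p^{n-1}/(2d-1)$ at $x$.
\end{prop}

\begin{proof}
Form $v$ for $G=\langle g \rangle$, and put $h=g^{p^{n-1}}$.
Let $\sigma \in H^0(X,\omega_X^{1-p})$ correspond to a splitting.
If $h\sigma=\sigma$, then Lemma~\ref{lem:trace} for $H=\langle h \rangle$,
together with \eqref{eq:traceH} and Lemma~\ref{lem:weights}, gives
$0 \ge -W_d+(p-1)p^{n-1}$. This is excluded, so $(h-1)\sigma \ne 0$.

Choose a generator $e$ of $\omega_X^{1-p}$ at $x$, and set $v(fe)=v(f)$.
We have $ge=ue$ for a unit $u$, and $u(x)=1$ since $g$ has $p$-power order.
The formula $(g-1)(fe)=\bigl(u\cdot(g-1)f+(u-1)f\bigr)e$ shows that $g-1$ raises
$v$ by at least $1$ on sections as well.
Therefore the section $(h-1)\sigma=(g-1)^{p^{n-1}}\sigma$ has $v \ge p^{n-1}$.
The result follows because every $w_i$ is at most $2d-1$.
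\end{proof}

\section{Weak ramification}
\label{sec:weak}

We keep the notation of Section~\ref{sec:weights} and assume in addition that $x$
is an isolated fixed point of $G$.
The ring $A^G$ is Noetherian and local with maximal ideal $\frakn=\frakm^G$, and
$A$ is finite over it.
The map between the punctured spectra is a $G$-torsor.
Hence, for $i>0$, the module
\begin{equation} \label{eq:decomp}
H^i(G,A)=H^i(G,\bbk) \oplus H^i(G,\frakm)
\end{equation}
has finite length over $A^G$.
The map $F$ respects this decomposition and is bijective on the first summand.

\begin{lem} \label{lem:nilpotent}
For $i>0$, the map $F$ is nilpotent on $H^i(G,\frakm)$.
\end{lem}

\begin{proof}
Let $C$ be the $A^G$-module of $i$-cochains with values in $\frakm$, and let $Z$
be the submodule of cocycles. Both are finitely generated.
Choose $c$ so that $\frakn^c$ annihilates $H^i(G,\frakm)$.
By the Artin--Rees lemma, $Z \cap \frakn^NC \subseteq \frakn^cZ$ for some $N$.
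For large $e$ we have $F^e(\frakm) \subseteq \frakm^{p^e} \subseteq \frakn^N\frakm$.
Then $F^e(Z) \subseteq \frakn^cZ$, which consists of coboundaries.
\end{proof}

We say that $G$ is \emph{weakly ramified} at $x$ if $\frakm$ is a free
$\bbF_p[G]$-module.

\begin{prop} \label{prop:weak}
If $G$ is weakly ramified at $x$, then $G$ acts faithfully on $A/\frakm^3$, and
every element of $G$ has order at most $pd$.
\end{prop}

\begin{proof}
Let $H=\langle h \rangle$ be a subgroup of order $p$.
The norm $s=\prod_{j=0}^{p-1} h^j(t_1)$ lies in $\frakm^H$, so
\[
s=\Tr_H(f)=(h-1)^{p-1}f \qquad \text{for some } f \in \frakm .
\]
If $h$ were trivial on $A/\frakm^3$, then $h-1$ would map $\frakm^j$ into
$\frakm^{j+2}$ for all $j$, and $s$ would lie in $\frakm^{2p-1}$.
But $s \notin \frakm^{p+1}$. This proves the first assertion.

Now let $g \in G$ have order $p^n>1$, and take $H \subseteq \langle g \rangle$.
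By \eqref{eq:traceH} and Lemma~\ref{lem:weights},
\[
pd = v(s) \ge v(f)+(p-1)p^{n-1} \ge d+(p-1)p^{n-1} .
\]
Thus $p^{n-1} \le d$.
\end{proof}

Weak ramification can be read from the quotient singularity.
The spectral sequence in the next proof goes back to Ellingsrud and
Skjelbred~\cite{ES}.

\begin{prop} \label{prop:Finj}
Suppose $d \ge 2$. Then $G$ is weakly ramified at $x$ if and only if $A^G$ is
$F$-injective.
\end{prop}

\begin{proof}
Let $V$ be the punctured spectrum of $A$.
The ring $A^G$ is normal, so $H^0_\frakn(A^G)=H^1_\frakn(A^G)=0$.
For $i \ge 1$ we have $H^{i+1}_\frakn(A^G)=H^i(V/G,\calO)$.
The only nonzero cohomology groups of $\calO_V$ are $A$ in degree $0$ and
$H^d_\frakm(A)$ in degree $d-1$.
The Hochschild--Serre spectral sequence for $V \to V/G$ therefore gives
isomorphisms $H^{i+1}_\frakn(A^G) \cong H^i(G,A)$ for $1 \le i \le d-2$ and an
exact sequence
\[
0 \to H^{d-1}(G,A) \to H^d_\frakn(A^G) \to H^d_\frakm(A) .
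\]
All these maps commute with $F$.

If $\frakm$ is free, then $F$ is bijective on $H^i(G,A)$ for $i>0$ by
\eqref{eq:decomp}. It is injective on $H^d_\frakm(A)$ since $A$ is regular.
Hence $A^G$ is $F$-injective.

Conversely, $H^1(G,\frakm)$ embeds in $H^2_\frakn(A^G)$.
If $F$ is injective there, then $H^1(G,\frakm)=0$ by Lemma~\ref{lem:nilpotent},
and $\frakm$ is free by Theorem~\ref{thm:free}.
\end{proof}

\section{Isolated fixed points on projective varieties}
\label{sec:global}

The passage from global to local is made by the following lemma.

\begin{lem} \label{lem:localize}
Let $Y$ be a variety of dimension $d$.
Let $\calC$ be a complex of abelian sheaves on $Y$, in nonnegative degrees, whose
terms are coherent sheaves.
Let $U \subseteq Y$ be an affine open set, and suppose that $\calC$ is exact in
positive degrees on $U \setminus S$ for a finite set $S \subset U$.
Then the restriction map
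\[
\bbH^i(Y,\calC) \to \bbH^i(U,\calC)=H^i(\Gamma(U,\calC))
\]
is surjective for $i>d$.
\end{lem}

\begin{proof}
On $U \setminus S$ the complex is quasi-isomorphic to a single sheaf.
Thus $\bbH^i(U \setminus S,\calC)=0$ for $i>d$ by Grothendieck's vanishing theorem.
Now use the Mayer--Vietoris sequence for $Y=U \cup (Y \setminus S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Let $\pi : X \to Y=X/G$ be the quotient map, and let $\calC$ be the standard
complex of cochains of $G$ with values in $\pi_*\calO_X$.
Each term is a finite direct sum of copies of $\pi_*\calO_X$, and $F$ is an
endomorphism of $\calC$.
Since $X$ is weakly ordinary, $F$ is bijective on the cohomology of each term.
Hence $F$ is bijective on $\bbH^i(Y,\calC)$ for all $i$.

Choose an affine neighborhood $U$ of $y=\pi(x)$ such that $\pi$ is a $G$-torsor
over $U \setminus \{y\}$.
Then $\calC$ is exact in positive degrees on $U \setminus \{y\}$.
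For $i>0$, the module $H^i(\Gamma(U,\calC))$ is supported at $y$, so it equals its
localization $H^i(G,A)$, where $A=\calO_{X,x}$.
By Lemma~\ref{lem:localize} and \eqref{eq:decomp}, for $i>d$ there is a surjection
\begin{equation} \label{eq:surj}
\bbH^i(Y,\calC) \to H^i(G,\frakm)
\end{equation}
that commutes with $F$.
So $F$ is surjective on $H^i(G,\frakm)$.
It is also nilpotent there by Lemma~\ref{lem:nilpotent}, and therefore
$H^i(G,\frakm)=0$.
Theorem~\ref{thm:free} gives (1).
The remaining parts follow from Propositions~\ref{prop:weak} and~\ref{prop:Finj}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
The variety $X$ is weakly ordinary and $\chi(X,\calO_X)=1$.
By Lemma~\ref{lem:orbit} the group has a fixed point, which is isolated by
hypothesis. Theorem~\ref{thm:isolated}(3) gives the inequality.

For equality, put $d=p^{n-1}$ and let $g$ act on $(\bbP^1)^d$ by
\[
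g(z_1,\ldots,z_d)=(z_2,\ldots,z_d,z_1+1) .
\]
Then $g^d$ adds $1$ to every coordinate. It has order $p$, and its only fixed point
is $(\infty,\ldots,\infty)$.
So $g$ has order $p^n$, and $\langle g \rangle$ acts freely away from that point.
\end{proof}

Without ordinarity, the same argument gives a bound that involves $\nu(X)$.

\begin{prop} \label{prop:general}
Let $X$ be a smooth projective variety of dimension $d$, and put $\nu=\nu(X)$.
If a cyclic subgroup of $\Aut(X)$ of order $p^n>1$ has an isolated fixed point,
then
\[
p^{n-1} \le d\left(1+\frac{p\,\nu}{p-1}\right).
\]
\end{prop}

\begin{proof}
Let $H=\langle h \rangle$ be the subgroup of order $p$.
Repeat the construction of \eqref{eq:surj} for $H$, using for $\calC$ the periodic
complex whose terms are $\pi_*\calO_X$ and whose differentials are alternately
$h-1$ and $\Tr_H$.
By the hypercohomology spectral sequence, the nilpotent part of $\bbH^i(Y,\calC)$
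has dimension at most $\nu$.
The semisimple part maps to zero under \eqref{eq:surj}, by
Lemma~\ref{lem:nilpotent}.
Taking $i>d$ even, we obtain
\[
\dim_\bbk \frakm^H/\Tr_H(\frakm) \le \nu .
\]

Form $v$ for the whole cyclic group, and let $s=\prod_{j=0}^{p-1} h^j(t_1)$, so
that $v(s)=pd$.
Some nontrivial linear combination of $s,s^2,\ldots,s^{\nu+1}$ lies in
$\Tr_H(\frakm)$.
These powers have distinct weights, so the combination has $v \le (\nu+1)pd$.
By \eqref{eq:traceH} and Lemma~\ref{lem:weights}, it also has
$v \ge d+(p-1)p^{n-1}$.
Comparing the two inequalities gives the result.
\end{proof}

\section{Infinitesimal group schemes}
\label{sec:alpha}

A nontrivial action of $\alpha_p$ on $X$ is the same as a nonzero vector field
$\partial$ with $\partial^p=0$, and the fixed points are the zeros of $\partial$.
Away from the zeros, $X$ is an $\alpha_p$-torsor over its quotient.
So there $\calO_X$ locally has a basis $1,t,\ldots,t^{p-1}$ over $\ker \partial$,
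with $\partial t=1$.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
For (1), let $S$ be the set of zeros of $\partial$, and let $U$ be a nonempty
affine open set containing $S$. Consider the complex
\[
\calC : \quad \calO_X \xrightarrow{\ \partial\ } \calO_X
\xrightarrow{\partial^{p-1}} \calO_X \xrightarrow{\ \partial\ } \calO_X
\longrightarrow \cdots
\]
starting in degree $0$.
It is exact in positive degrees away from $S$.
Let $\calC_0$ be the complex with the same terms and zero differentials.
Since $\partial$ kills $p$th powers, $F$ defines a map of complexes
$\calC_0 \to \calC$.
Since $X$ is weakly ordinary, this map is bijective on hypercohomology.

Let $i>d$ be even. By Lemma~\ref{lem:localize}, the composition
\[
\bigoplus_b H^b(X,\calO_X)=\bbH^i(X,\calC_0) \to \bbH^i(X,\calC) \to
\bbH^i(U,\calC)
\]
is surjective.
It factors through $\bbH^i(U,\calC_0)=\calO(U)$, and the image there consists of
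the constants. Therefore
\[
\ker\bigl(\partial : \calO(U) \to \calO(U)\bigr)
= \bbk+\partial^{p-1}\calO(U) .
\]
In particular, for every $f \in \calO(U)$, the function $f^p$ is constant on the
zero scheme of $\partial$.
Hence $S$ has at most one point.
If $S=\{x\}$, then the ideal of the zero scheme contains the $p$th powers of a
regular system of parameters at $x$.
So the length of the zero scheme, which equals $c_d(X)$, is at most $p^d$.

For (2), let $\varphi$ be a splitting and suppose $h^0(X,\omega_X^{1-p})=1$.
The map $\psi=\varphi \circ \partial$ satisfies $\psi(a^pb)=a\psi(b)$, so it is a
scalar multiple of $\varphi$. As $\psi(1)=0$, we get $\psi=0$.
Since $\partial$ is nonzero and nilpotent, there is a rational function $z$ with
$y=\partial z \ne 0$ and $\partial y=0$.
Then $y=\varphi(y^p)=\psi(zy^{p-1})=0$, a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

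\begin{example} \label{ex:wreath}
Let $p=2$, let $d$ be a power of $2$, and let $E$ be an ordinary elliptic curve.
The group $N=\{\pm 1\}^d$ and the cyclic permutations of the factors generate a
$2$-group $G$ of automorphisms of $E^d$. It fixes the origin and commutes with the
unique splitting.

As a module for the cyclic group, $N$ is $\bbF_2[T]/(T-1)^d$.
Let $n_i \in N$ correspond to $(T-1)^{i-1}$ for $1 \le i \le d$.
Then $n_i$ lies in the $i$th term of the lower central series of $G$, so
$n_i-1 \in J^i$.
The $n_i$ form a basis of $N$, so $\prod_i (n_i-1)=\Tr_N \ne 0$. Hence
\[
\ell(G) \ge \frac{d(d+1)}{2}+1 > \frac{W_d+1}{3} .
\]
\end{example}

\begin{example} \label{ex:hirzebruch}
The map $g(x,y)=(x+1,\,y+x^{p-1})$ extends to an automorphism of the Hirzebruch
surface $\mathbf{F}_{p-1}$, which is toric and hence $F$-split.
We have $g^p(x,y)=(x,y-1)$, so $g$ has order $p^2$. It has a fixed point by
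Lemma~\ref{lem:orbit}.
For $p \ge 3$ its order exceeds both $W_2+1=6$ and $2p$.
Thus the invariance of the splitting cannot be dropped from
Theorem~\ref{thm:split}, and the isolation of the fixed point cannot be dropped
from Theorem~\ref{thm:isolated}.
\end{example}

\begin{example}
The supersingular elliptic curve in characteristic $2$ has a quaternion group of
order $8$ fixing the origin. This group has Loewy length $5$ and contains elements
of order $4$. So the bounds of Theorems~\ref{thm:split} and~\ref{thm:isolated} both
fail without ordinarity, even when the canonical bundle is trivial.
\end{example}

\begin{example}
Let $p=2$ and $X=(\bbP^1)^d$.
The vector field $\sum_i \partial/\partial z_i$ has square zero and vanishes only
at $(\infty,\ldots,\infty)$.
Since $c_d(X)=2^d$, equality holds in Theorem~\ref{thm:alpha}(1).
\end{example}

\end{document}
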